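\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\DD}{\mathbb D}
\newcommand{\sB}{\mathsf B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Global generation of general sheaves on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the general semistable sheaf of positive rank on a complex abelian surface is globally generated. Apart from one series of Mukai vectors, which begins with the Kummer involution, the expected bound $\chi\geq r+2$ suffices unless the sheaf maps to a semihomogeneous sheaf with too few sections. In Picard rank one, the exceptions are listed explicitly in terms of a Pell equation. The proof combines a variation of Bridgeland stability with a dimension estimate coming from the symplectic form on moduli.
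\end{abstract}
\maketitle

\section{Introduction}

A basic problem in the Brill-Noether theory of surfaces is to classify the Chern characters for which the general semistable sheaf is globally generated; see the survey \cite{CHN}. The answer is known for the projective plane \cite{BGJ} and for Hirzebruch surfaces \cite{CH}, and there are partial results for $K3$ surfaces \cite{CNY1}. We solve the problem for all abelian surfaces.

Let $X$ be a complex abelian surface. The Mukai vector of a sheaf $E$ is
$$v(E)=(\rk E,\,c_1(E),\,\chi(E)),$$
and the Mukai pairing is $\la v(E),v(F)\ra=-\chi(E,F)$. Fix
$$v=(r,\xi,\chi)\quad\text{with}\quad r>0,\qquad v^2=\xi^2-2r\chi\geq 0,$$
and a polarization $H$ which is generic for $v$. Let $\mathsf M_H(v)$ be the moduli space of Gieseker semistable sheaves of type $v$. Its general member is stable if $v^2>0$, and is a direct sum of simple semihomogeneous bundles with equal Mukai vectors if $v^2=0$, cf.\ \cite{M1}, \cite{Y1}. By a \emph{simple semihomogeneous sheaf} we mean one of the following:
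\begin{itemize}
\item[-] a simple semihomogeneous vector bundle;
\item[-] a stable bundle on a smooth curve of genus one in $X$;
\item[-] the structure sheaf of a point.
\end{itemize}
We call such a sheaf $U$ \emph{small} if it is not the structure sheaf of a point and
$$\chi(U)\leq \rk U+1.$$

A dimension count predicts global generation when $\xi\cdot H>0$ and $\chi\geq r+2$. The prediction fails in two ways already in rank one. First, a line bundle of degree one on an elliptic curve in $X$ has a small quotient, and hence has base points. Second, if $\Theta$ is a principal polarization, the sections of $2\Theta$ which vanish at a point also vanish at its image under the Kummer involution. Our main result says that, once suitably extended to higher rank, these are the only obstructions.

\begin{theorem}\label{main}
A very general sheaf $E\in\mathsf M_H(v)$ is globally generated if and only if the following conditions hold:
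\begin{itemize}
\item[(i)] $\xi\cdot H>0$ and $\chi\geq r+2$;
\item[(ii)] $\Hom(E,U)=0$ for every small sheaf $U$;
\item[(iii)] if $\chi=r+2$ and $\xi^2=2(r+1)^2$, then no integer $\ell\geq 2$ divides both $r+1$ and $\xi$.
\end{itemize}
In this case $H^1(E)=H^2(E)=0$, so the globally generated sheaves contain a dense open subset of $\mathsf M_H(v)$.
\end{theorem}

Condition (iii) excludes, for instance, the vectors $(r,(r+1)\Theta,r+2)$ in every rank. When the Picard rank is one, condition (ii) comes down to a single semihomogeneous bundle, and the classification is completely explicit.

\begin{theorem}\label{picone}
Assume $\mathrm{NS}(X)=\mathbb Z H$ with $H^2=2d$, and let $v=(r,cH,\chi)$. The general sheaf in $\mathsf M_H(v)$ is globally generated if and only if $c>0$, $\chi\geq r+2$, and neither of the following holds:
\begin{itemize}
\item[(A)] $\chi=r+2$, $\,dc^2=(r+1)^2$, and $c\geq 2$;
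\item[(B)] $d$ is not a square, and
$$\frac{c}{r}\leq\frac{\gamma}{\rho},\qquad 2dc\gamma-r(\rho+1)-\chi\rho\leq 1,$$
where $(\rho,\gamma)$ is the smallest solution of $\rho(\rho+1)=d\gamma^2$ in positive integers.
\end{itemize}
\end{theorem}

For $d=2$, case (B) contains the vectors $(r,rH,2r-1)$. Thus no lower bound on $\chi-r$ guarantees global generation. In arbitrary Picard rank, condition (ii) is numerical for most Mukai vectors. Below, torsion sheaves have infinite slope.

\begin{theorem}\label{numerical}
Assume that $v^2>0$, $\xi\cdot H>0$, and that no isotropic Mukai vector has pairing $1$ with $v$. Then condition \textup{(ii)} holds if and only if $\la v,v(U)\ra>0$ for every small sheaf $U$ with $\mu_H(U)>\mu_H(v)$.
\end{theorem}

For line bundles, these results are classical, cf.\ \cite{Re}. For semihomogeneous bundles, the question amounts to computing the basepoint-freeness threshold of Jiang and Pareschi \cite{JP}. This was done in Picard rank one by Rojas \cite{Ro}, whose threshold is the number $\gamma/\rho$ above. Sufficient conditions for twists of $M$-regular sheaves were given by Pareschi and Popa \cite{PP}, and the cohomology of the general sheaf was studied by Coskun, Nuer and Yoshioka \cite{CNY2}. We know of no earlier classification in higher rank and positive discriminant.

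\vskip.1in

We now outline the argument. A base point of $E$ gives a morphism from $E$ to the shifted derived dual $G$ of the ideal sheaf of a point. We deform the Bridgeland stability condition along an explicit path determined by $v(E)$ and $v(G)$. Leaving the Gieseker chamber for a chamber singled out by a second Mukai vector is the device used in \cite[Section 6]{BMOY} to count theta functions; for wall-crossing in Brill-Noether problems see also \cite{AB}, \cite{BL}, \cite{CNY1}. If the path meets a wall, a Fourier-Mukai transform reduces the question to semihomogeneous sheaves.

The principal difficulty arises when $v(E)$ and $v(G)$ span a positive definite plane, since no stability condition then gives $E$ and $G$ the same phase. In that case we decompose the cone of $E\to G$ into stable factors. We bound the number of moduli by Mumford's isotropy argument \cite{Mum}, which was applied to moduli of sheaves by O'Grady \cite{OG}, and we conclude with an inequality in the Mukai lattice.

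\section{A dimension estimate}

\subsection{Notation and preliminaries}
We write $\DD=\mathbf R\mathcal Hom(-,\cO_X)$. The group
$$T=X\times\widehat X$$
acts on $\mathbf D(X)$ by translations and twists, and is the identity component of the group of autoequivalences. An object $F$ is \emph{simple} if $\Hom(F,F)=\mathbb C$ and $\Ext^{<0}(F,F)=0$. It then satisfies $\dim\Ext^1(F,F)=v(F)^2+2$ and $v(F)^2\geq 0$. We use the following standard facts.

\begin{itemize}
\item[(a)] The simple objects $U$ with $v(U)^2=0$ are the shifts of simple semihomogeneous sheaves \cite{M1}, \cite{BM}. We call them \emph{isotropic objects}. Their Mukai vectors are exactly the primitive isotropic vectors, and those with a given vector and shift form one $T$-orbit. The orbit of $U$ is an abelian surface $Y$, and there is an equivalence $\Phi_U$ from $\mathbf D(X)$ to a derived category of twisted sheaves on $Y$ which takes the objects $gU$ to the skyscraper sheaves \cite{C}. The rank of $\Phi_U(F)$ is $-\la v(F),v(U)\ra$. Non-isomorphic members of an orbit are orthogonal. If $U,U'$ are isotropic and $\chi(U',U)\neq 0$, then $\Ext^\bullet(U',gU)$ is concentrated in one degree, independent of $g$.

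\item[(b)] A simple semihomogeneous bundle $V$ pulls back under some isogeny to a direct sum of copies of a line bundle \cite{M1}. Hence, if $H^0(V\otimes\alpha)\neq 0$ for some $\alpha\in\widehat X$, then $c_1(V)$ is nef and $\chi(V)\geq 0$. If this holds for general $\alpha$, then $c_1(V)$ is ample, and no twist $V\otimes\alpha$ has higher cohomology.

\item[(c)] We work in Bridgeland's component of the space of stability conditions, and write $\phi$ for the phase. The central charges are $Z=\la R,\cdot\ra+i\la I,\cdot\ra$, where $R$ and $I$ span a positive definite plane. Every path of such central charges lifts to a path of stability conditions \cite[Section 15]{Br}. The group $T$ acts trivially on this component, and $\DD$ acts on it, changing the sign of phases. Isotropic objects are stable for all stability conditions \cite{HMS}.

\item[(d)] Let $U$ be isotropic, and let $\mathcal A$ be the heart formed by the phases in $(\phi(U)-1,\phi(U)]$. Under $\Phi_U$, each $F\in\mathcal A$ has cohomology only in degrees $-1$ and $0$, the sheaf $\cH^{-1}(F)$ is torsion free, and
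$$0\to\cH^{-1}(F)[1]\to F\to\cH^0(F)\to 0$$
is exact in $\mathcal A$. See \cite[Lemma 10.1]{Br}, and \cite{HMS} for twisted sheaves.

\item[(e)] Let $\sigma_H$ be the stability condition with central charge $\la e^{itH},\cdot\ra$, for $t\gg0$. Then $\cO_X$ has phase $0$, and points have phase $1$. A given Gieseker stable sheaf of positive $H$-degree is $\sigma_H$-stable, with phase in $(0,1)$. The phases of two such sheaves are ordered by slope, and then by $\chi/\rk$ \cite[Section 14]{Br}.
\end{itemize}

\begin{lemma}\label{rank}
Let $F$ be semistable with $v(F)^2>0$, and let $U$ be isotropic. Assume that either
\begin{itemize}
\item[-] $\phi(U)-1<\phi(F)<\phi(U)$ and $\Hom(F,gU)=0$ for all $g\in T$; or
\item[-] $F$ is stable and $\phi(F)=\phi(U)$.
\end{itemize}
Then $\la v(F),v(U)\ra\geq 2$.
\end{lemma}

\begin{proof}
By stability and Serre duality, $\Ext^i(F,gU)=0$ for $i\neq1$ and all $g$. Thus $\Phi_U(F)[-1]$ is a nonzero twisted vector bundle of rank $\la v(F),v(U)\ra$. It is not a line bundle, since $\chi(F,F)\neq 0$.
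\end{proof}

For $p\in X$ and $\alpha\in\widehat X$, we set $G_{p,\alpha}=\DD(I_p\otimes\alpha)[1]$. This is the unique nonsplit extension
\begin{equation}\label{G}
\alpha^{-1}[1]\to G_{p,\alpha}\to\cO_p.
\end{equation}
The group $T$ permutes these complexes simply transitively, so we also denote them $gG$, where $G=G_{0,\cO}$. Their Mukai vector is $w=(-1,0,1)$, and
$$w^2=2,\qquad \la v(F),w\ra=\chi(F)-\rk F.$$
For a sheaf $F$, Serre duality gives
$$\Hom(F,G_{p,\alpha})=\mathbb H^1(F\otimes^{\mathbf L}I_p\otimes\alpha)^\vee.$$
This space vanishes if and only if $F\otimes\alpha$ is generated at $p$ and $H^1(F\otimes\alpha)=0$. We will therefore study the closed set
$$\sB(F)=\{g\in T:\ \Hom(F,gG)\neq 0\}.$$
If $\dim\sB(F)\leq 1$, then $F\otimes\alpha$ is globally generated for general $\alpha$.

\subsection{Generic objects}
Fix a countable algebraically closed field $\Bbbk\subset\mathbb C$ over which $X$ and $H$ are defined. Consider a family of simple objects over a smooth $\Bbbk$-variety $M$, with bijective Kodaira-Spencer maps. We call its fiber at a complex point \emph{generic} if that point lies over the generic point of $M$. A very general stable sheaf is generic, and so is a very general $gG$. Duals of generic objects are generic.

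\begin{proposition}\label{mumford}
Let $F$ be generic. The inequality
\begin{equation}\label{half}
\sum_i\left(v(F_i)^2+2\right)\geq v(F)^2+2
\end{equation}
holds in each of the following situations, in which the $F_i$ are simple objects and the $n_i$ are nonzero integers:
\begin{itemize}
\item[(1)] $[F]=\sum n_i[F_i]$ in $K_0(X)$;
\item[(2)] $[F]-[gG]=\sum n_i[F_i]$ in $K_0(X)$, where $g$ is a very general point of a component of $\sB(F)$ of dimension at least $2$.
\end{itemize}
\end{proposition}

\begin{proof}
The objects, and the finitely many triangles which give the relation in $K_0(X)$, are defined over a finitely generated extension of $\Bbbk$. They therefore spread out to families over a smooth affine $\Bbbk$-variety $N$, with the relation holding in $K_0(N\times X)$. In case (1), $N$ dominates $M$. In case (2), $N$ maps to $M\times T$, with image of dimension at least $\dim M+2$.

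Let $\mathcal F$ be one of these families, with Kodaira-Spencer map $\kappa$. Up to a universal constant, the form $\mathrm{tr}(\kappa(\cdot)\circ\kappa(\cdot))$ is the component of $\mathrm{ch}_2(\mathcal F)$ in $H^0(\Omega^2_N)\otimes H^2(\cO_X)$, cf.\ \cite[Chapter 10]{HL}. In particular, it is additive in $K$-theory. By Serre duality, the trace pairing is a symplectic form on each $\Ext^1$. Equip
$$\Ext^1(F,F)\oplus\bigoplus_i\Ext^1(F_i,F_i)$$
with the sum of these forms, weighted by the coefficients of the relation; in case (2), add the summand $\Ext^1(gG,gG)$. The total Kodaira-Spencer map at the generic point of $N$ then has isotropic image.

Write $e=v(F)^2+2$, and let $\Sigma$ be the left hand side of \eqref{half}. By generic smoothness, we obtain
$$e\leq\tfrac12(e+\Sigma)\ \text{ in case (1)},\qquad e+2\leq\tfrac12(e+4+\Sigma)\ \text{ in case (2)}.$$
Both inequalities are equivalent to \eqref{half}.
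\end{proof}

As a first application, we describe how a generic object loses stability. The classification of totally semistable walls on abelian surfaces is known \cite{Y2}; we include a proof of the precise form needed here.

\begin{lemma}\label{wall}
Let $F$ be generic with $v(F)^2>0$, and let $\sigma_t$ be a path of stability conditions. Assume that $F$ is stable for $t<t_0$, but not for $t=t_0$. Then there is a triangle
$$S=\bigoplus_{i=1}^{n_S}S_i\ \longrightarrow\ F\ \longrightarrow\ Q=\bigoplus_{j=1}^{n_Q}Q_j$$
of $\sigma_{t_0}$-semistable objects of the same phase, such that:
\begin{itemize}
\item[-] the $S_i$ are pairwise non-isomorphic isotropic objects in one $T$-orbit, with vector $s$, and likewise for the $Q_j$, with vector $q$;
\item[-] $\la s,q\ra=1$ and $\min(n_S,n_Q)=1$;
\item[-] $\phi_t(S)<\phi_t(F)<\phi_t(Q)$ for $t$ slightly less than $t_0$.
\end{itemize}
\end{lemma}

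We call this a \emph{wall triangle} of $F$. Note that $v(F)^2=2n_Sn_Q$, and that $s$ or $q$ has pairing $1$ with $v(F)$. By the action of $T$, the lemma applies to all the complexes $gG$.

\begin{proof}
The object $F$ is $\sigma_{t_0}$-semistable. Let $F_1,\dots,F_l$ be its non-isomorphic stable factors, with vectors $x_i$ and multiplicities $n_i$. The $x_i$ lie in the closed positive cone of the hyperplane $Z^{-1}(\mathbb R\cdot Z(F))$, which has exactly one positive direction. Hence $\la x_i,x_j\ra\geq0$, with equality only when $x_i=x_j$ is isotropic. Proposition \ref{mumford}(1) reads
$$\sum_i(n_i^2-1)\frac{x_i^2}{2}+\sum_{i<j}n_in_j\la x_i,x_j\ra\leq l-1.$$
Since $v(F)^2>0$ and $F$ is not stable, we must have $l\geq2$.

Join $i$ and $j$ by an edge when $\la x_i,x_j\ra>0$. The resulting graph is complete multipartite with at least two parts, so it is connected. By the inequality it is a tree, hence a star. Moreover, all multiplicities and all nonzero pairings equal $1$. The leaves share an isotropic vector $u$. When $l=2$, this follows after relabeling from $x_1^2x_2^2\leq\la x_1,x_2\ra^2=1$. The central factor is isotropic as well, by Lemma \ref{rank}.

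Since $F$ is stable for $t<t_0$, factors with vector $u$ cannot occur both as a subobject and as a quotient. The central factor thus comes first or last in a Jordan-H\"older filtration. The remaining factors are mutually orthogonal, so they form a direct sum. The inequalities between phases follow from stability for $t<t_0$.
\end{proof}

\section{Variation of the stability condition}

\subsection{The path attached to a pair}\label{path}
Let $F$ be generic, with vector $x$ of positive square. Let $F'$ be either an isotropic object or $G$, with vector $x'$. We set
$$m=\la x,x'\ra,\qquad \Delta=x^2x'^2-m^2,\qquad f=x^2\cdot x'-m\cdot x.$$
We assume $m\geq0$, and $m>0$ if $F'=G$. Suppose that $F$ and $F'$ are stable for a given stability condition, with
$$\phi(F)<\phi(F')<\phi(F)+1.$$
Using the action of $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$, we normalize the central charge $Z=\la R,\cdot\ra+i\la I,\cdot\ra$ so that $\phi(F)=0$, $Z(x)=1$ and $Z(x')=i$. We deform it in two stages:
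\begin{align}
Z_t&=\la(1-t)R+tx,\cdot\ra+i\la I,\cdot\ra,&&0\leq t\leq1,\label{one}\\
Z_t&=\la x,\cdot\ra+i\la I+tf,\cdot\ra,&&t\geq0,\ \ 1+t\Delta\geq0.\label{two}
\end{align}

The planes involved are positive definite. For \eqref{one}, this holds because $x$ and the projection of $R$ lie in the same half of the positive cone of $I^\perp$. For \eqref{two}, the vector $I+tf$ is orthogonal to $x$, and
$$(I+tf)^2=I^2+t\,x^2(2+t\Delta)>0.$$
We thus obtain a path of stability conditions. Along it, $Z_t(x)$ is real and positive, while $Z_t(x')$ equals $tm+i$ in the first stage and $m+i(1+t\Delta)$ in the second. There are three possibilities:
\begin{itemize}
\item[-] if $\Delta<0$, the path ends at $t=-1/\Delta$, where $Z_t(x)$ and $Z_t(x')$ become aligned;
\item[-] if $\Delta>0$, we divide the imaginary part by $1+t$ and add the endpoint $t=\infty$, where the kernel of the central charge is $\{x,x'\}^\perp$;
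\item[-] if $\Delta=0$, the path has no endpoint, and $f$ is a nonzero isotropic vector orthogonal to $x$ and $x'$.
\end{itemize}

\begin{lemma}\label{signs}
The following hold along the path.
\begin{itemize}
\item[(1)] If $F$ first loses stability with wall triangle $S\to F\to Q$, then $\la s,x'\ra>0$.
\item[(2)] If $F'=G$ first loses stability with wall triangle $S'\to G\to Q'$, then $\la x,q'\ra>0$.
\item[(3)] Assume that $\Delta=0$, and that $F$ and $F'$ remain stable. Let $U$ be an isotropic object with vector on the ray of $f$, of phase $1/2$ in the second stage. Then $\Phi_U(F)$ is a twisted sheaf of pure dimension one. If $F'=G$, so is $\Phi_U(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The number $\mathrm{Im}\,Z_t(s)$ is negative just before the wall, and zero on it. It is constant in the first stage, so the wall lies in the second. Therefore
$$x^2\la s,x'\ra-m\la s,x\ra=\la f,s\ra\geq0.$$
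The inequality is strict unless the wall is at $t=\infty$, in which case $F'=G$ and $m>0$. Since $\la s,x\ra=n_Q>0$, the claim follows.

(2) On the wall, $Z_t(q')$ is a positive multiple of $Z_t(x')$. In the second stage, it suffices to compare real parts. In the first stage, comparing imaginary parts gives $\la I,q'\ra>0$. The affine function
$$\mathrm{Im}\left(Z_t(q')\overline{Z_t(x')}\right)=tm\la I,q'\ra-\la(1-t)R+tx,q'\ra$$
is positive just before the wall and zero on it, so it is nonpositive at $t=1$. Hence $\la x,q'\ra\geq m\la I,q'\ra>0$.

(3) In the second stage we have $Z_t(f)=ix^2$, so $U$ exists. The phase of $F$ is constant and lies in $(-1/2,1/2)$, so (d) applies to $F$ for all $t$. Suppose that $\cH^{-1}(\Phi_UF)\neq0$. The corresponding subobject of $F$ has a vector $h$ with $\la h,f\ra>0$. Then $\mathrm{Im}\,Z_t(h)\to\infty$, while $\mathrm{Re}\,Z_t(h)$ is constant. The phase of this subobject tends to $1/2$, contradicting the stability of $F$.

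Thus $\Phi_U(F)$ is a sheaf. It has rank zero since $\la x,f\ra=0$, and it is pure since $\Hom(gU,F)=0$. The same argument applies to $G$, whose central charge is $m+i$.
\end{proof}

\subsection{Morphisms to isotropic objects}

\begin{proposition}\label{target}
Let $F$ be generic and stable, with vector $x$ of positive square. Let $U$ be isotropic, with vector $u$.
\begin{itemize}
\item[(1)] Assume $\phi(U)-1<\phi(F)<\phi(U)$. Assume also that either $\la x,u\ra>0$ and $\Hom(F,gU)\neq0$ for some $g$, or $\la x,u\ra=0$ and $\Hom(F,gU)\neq0$ for all $g$. Then $F$ has a wall triangle $S\to F\to Q$ for which $\Ext^\bullet(S_i,gU)$ is nonzero exactly in degree $1$. In particular, $\Hom(F,gU)=\Hom(Q,gU)$ for all $g$.
\item[(2)] Assume $\phi(U)<\phi(F)<\phi(U)+1$, $\la x,u\ra>0$, and $\Hom(gU,F)\neq0$ for some $g$. Then $F$ has a wall triangle for which $\Ext^\bullet(gU,Q_j)$ is nonzero exactly in degree $1$. In particular, $\Hom(gU,F)=\Hom(gU,S)$ for all $g$.
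\end{itemize}
\end{proposition}

\begin{proof}
We follow the path attached to $(F,U)$, for which $\Delta=-m^2$. The object $F$ cannot remain stable. Indeed, if $m>0$, then $F$ and $gU$ would be non-isomorphic stable objects of equal phase at the endpoint. If $m=0$, Lemma \ref{signs}(3) would give $\Hom(F,gU)=0$ for general $g$.

At the first wall, we have $\phi(U)-1<\phi(S_i)\leq\phi(U)$, so $\Ext^\bullet(S_i,gU)$ lives in degrees $0,1,2$. Its Euler characteristic is negative by Lemma \ref{signs}(1). Part (1) now follows from (a), and part (2) is obtained by applying $\DD$.
\end{proof}

\section{Small sheaves}

We begin the proof of Theorem \ref{main}. Global generation is a constructible condition, and $\widehat X$ acts on $\mathsf M_H(v)$. We must therefore decide, for a very general $E$, whether $E\otimes\alpha$ is globally generated for general $\alpha$.

If $v^2=0$, we replace $E$ by one of its simple summands. This changes neither the question nor the conjunction of (i) and (ii), while (iii) is vacuous. From now on, $E$ is thus stable and generic.

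We will use the following observation twice. If a torsion free sheaf $F$ of rank $n$ is generated by $n+1$ sections, then the kernel of the evaluation map is the inverse of an effective line bundle $L$. Consequently,
\begin{equation}\label{few}
\chi(F)=-\chi(L)\leq0.
\end{equation}

\begin{lemma}\label{necessary}
If $E\otimes\alpha$ is globally generated for general $\alpha$, then \textup{(ii)} holds.
\end{lemma}

\begin{proof}
Let $J\subset U$ be the image of a nonzero map from $E$ to a small sheaf. For general $\alpha$, the sheaf $J\otimes\alpha$ is globally generated. Let $h>0$ be its number of sections.

Suppose that $U$ is supported on a curve, so that $\deg U\leq1$. All proper subsheaves of $U$ have nonpositive degree, and so their general twists have no sections. Thus $J=U$ and $h=\deg U=1$. Such a bundle is not globally generated.

Suppose now that $U$ is a vector bundle on $X$, and let $n=\rk J$. By (b), $U$ has ample determinant, and $\pi^*U=L^{\oplus\rk U}$ for an isogeny $\pi$. A suitable projection embeds $\pi^*J$ in $L^{\oplus n}$. Counting the sections of general twists, we find
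$$h\leq n\,\frac{\chi(U)}{\rk U}\leq n+\frac{n}{\rk U}.$$
We have $h>n$, since $J\otimes\alpha$ cannot be trivial for general $\alpha$. Hence $n=\rk U$ and $h=\chi(U)=n+1$. In particular, $J\otimes\alpha$ contains all sections of $U\otimes\alpha$. But $U$ is continuously globally generated \cite[Proposition 2.13]{PP}, so $J=U$. This contradicts \eqref{few}.
\end{proof}

\begin{lemma}\label{vanishing}
Assume that \textup{(ii)} holds, and that $H^0(E\otimes\alpha)\neq0$ for all $\alpha$. Then $H^1(E\otimes\alpha)=0$ for general $\alpha$. If moreover $\chi\geq r+2$, this vanishing holds for all $\alpha$.
\end{lemma}

\begin{proof}
When $v^2=0$, this is (b). Let $v^2>0$. The hypothesis implies $\xi\cdot H>0$, so that $\phi(\cO_X)<\phi(E)<\phi(\cO_X[1])$ for $\sigma_H$. Suppose that one of the two conclusions fails. We produce a wall triangle $S\to E\to Q$ as follows.
\begin{itemize}
\item[-] If $\chi\geq0$, we apply Proposition \ref{target}(1) to $U=\cO_X[1]$.
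\item[-] If $\chi<0$, we apply Proposition \ref{target}(2) to $U=\cO_X$.
\end{itemize}
In both cases, $\mathbb H^0(S_i\otimes\alpha)\neq0$ for all $\alpha$, and $\mathbb H^1(Q_j\otimes\alpha)\neq0$ for some $\alpha$.

Since $S_i$ has sections and maps nontrivially to $E$, it is a sheaf. Hence $Q_j$ sits in degree $0$ or $-1$. In degree $0$, it would be a sheaf with $\chi(Q_j)\leq0$ which receives a nonzero map from $E$, contrary to (ii). Thus $Q_j=V_j[1]$, and we have an exact sequence
$$0\to\bigoplus V_j\to\bigoplus S_i\to E\to0.$$
The $S_i$ have positive rank, so they are bundles with ample determinant. The $V_j$ are bundles as well, and $-c_1(V_j)$ is nef because $H^2(V_j\otimes\alpha)\neq0$ for some $\alpha$. All terms on the right hand side of
$$1=\chi(V_j,S_i)=\rk V_j\cdot\chi(S_i)-c_1(V_j)\cdot c_1(S_i)+\chi(V_j)\cdot\rk S_i$$
are nonnegative, and the first is positive. Therefore $V_j\in\widehat X$ and $\chi(S_i)=1$.

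It follows that $H^1(E\otimes\alpha)=0$ for general $\alpha$. Furthermore, $\chi=n_S$ and $r\geq n_S-n_Q$. As $n_S$ or $n_Q$ equals $1$, we get $\chi\leq r+1$. So neither conclusion fails.
\end{proof}

These two lemmas show that (i) and (ii) are necessary. Indeed, if the general twist of $E$ is globally generated, then (ii) holds, $\xi\cdot H>0$, and the general twist has exactly $\chi$ sections. It is not trivial, so $\chi>r$. The value $\chi=r+1$ is excluded by \eqref{few}.

For the converse, we will use conditions (i) and (ii) in the following form.

\begin{lemma}\label{nofactor}
If \textup{(i)} and \textup{(ii)} hold, then no nonzero morphism $E\to G_{p,\alpha}$ factors through an isotropic object.
\end{lemma}

\begin{proof}
Suppose that a nonzero morphism factors through the isotropic object $U$. Then $U$ sits in degree $0$ or $-1$. In degree $-1$, the morphism would factor through $\alpha^{-1}[1]$, by \eqref{G}. This is impossible, since $H^1(E\otimes\alpha)=0$ by Lemma \ref{vanishing}. So $U$ is a sheaf. It is not a point, since points admit no maps to $G_{p,\alpha}$. By (ii), we conclude that
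\begin{equation}\label{atleasttwo}
\la v(U),w\ra\geq2.
\end{equation}

The sheaf $U$ has positive $H$-degree, because $E$ does. Deform $\sigma_H$ slightly so that $\phi(\cO_X[1])<\phi(\cO_p)$. The nonsplit extensions \eqref{G} become stable, and $\phi(U)<\phi(G)<\phi(U)+1$. By Proposition \ref{target}(2), the map $U\to G_{p,\alpha}$ factors through the first term $S$ of a wall triangle of $G_{p,\alpha}$. Our morphism therefore factors through the isotropic object $S$, and $\la s,w\ra=1$. This contradicts \eqref{atleasttwo}, applied to $S$.
\end{proof}

When $v^2=0$, the sheaf $E$ is itself isotropic, so Lemma \ref{nofactor} gives $\sB(E)=\emptyset$. This proves Theorem \ref{main} in that case.

\section{The base locus}

\subsection{Proof of Theorem \ref{main}}
Assume that $v^2>0$, and that (i) and (ii) hold. We must show that the general twist of $E$ is globally generated precisely when (iii) holds. Set
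$$m=\la v,w\ra=\chi-r\geq2,\qquad\Delta=2v^2-m^2.$$
The numerical hypothesis in (iii) amounts to $m=v^2=2$, which implies $\Delta=0$.

We start at a small deformation of $\sigma_H$ for which $E$ and $G$ are both stable, and follow the path attached to $(E,G)$ in Section \ref{path}. The argument rests on two statements, whose proofs are given in the next subsections. The first deals with walls.

\begin{proposition}\label{onwall}
Let $F,F'$ be generic objects, whose vectors $x,x'$ have positive squares, at least one of which equals $2$. Let $S'\to F'\to Q'$ be a wall triangle at a stability condition $\sigma$. Assume that:
\begin{itemize}
\item[-] $F$ is stable for stability conditions arbitrarily close to $\sigma$;
\item[-] $\phi(F')-1<\phi(F)<\phi(F')$ at $\sigma$, and $\la x,q'\ra>0$;
\item[-] no nonzero morphism $F\to gF'$ factors through an isotropic object.
\end{itemize}
Then $\la x,x'\ra\geq3$, and the set $\{g\in T:\Hom(F,gF')\neq0\}$ has dimension at most $1$.
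\end{proposition}

The second is an inequality in the Mukai lattice.

\begin{proposition}\label{lattice}
Let $v,w$ be Mukai vectors spanning a positive definite plane, with $w^2=2$ and $\la v,w\ra\geq2$. Suppose that
$$v-w=k_1+\dots+k_l,$$
where the $k_i$ are Mukai vectors whose orthogonal projections to this plane are $t_iv-s_iw$, with $t_i,s_i>0$. Then
$$\sum_i(k_i^2+2)\leq v^2.$$
\end{proposition}

Granting these, we distinguish four cases.

\vskip.05in
\noindent{\it Case 1: one of $E$, $G$ loses stability while their phases are still distinct.} Consider the first point where this happens. If $G$ loses stability there, we apply Proposition \ref{onwall} to $(F,F')=(E,gG)$, for a very general $g$. Otherwise, we apply it to $(\DD(gG),\DD E)$. The hypotheses hold by Lemmas \ref{signs} and \ref{nofactor}. We obtain $m\geq3$ and $\dim\sB(E)\leq1$. Thus (iii) holds, and the general twist of $E$ is globally generated.

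In the remaining cases, we assume that Case 1 does not occur.

\vskip.05in
\noindent{\it Case 2: $\Delta<0$.} At the endpoint, $E$ and $gG$ belong to the abelian category of semistable objects of phase $0$. By Lemma \ref{wall}, $gG$ is either stable, or the unique nonsplit extension of two isotropic objects. In view of Lemma \ref{nofactor}, every nonzero map $E\to gG$ is an epimorphism. The stable factors of $gG$ then occur among those of $E$, which leaves finitely many possibilities for $g$. Hence $\sB(E)$ is finite.

\vskip.05in
\noindent{\it Case 3: $\Delta>0$.} Both objects are stable at the endpoint, where the kernel of the central charge is $\{v,w\}^\perp$. Suppose that $\dim\sB(E)\geq2$, and choose $g$ as in Proposition \ref{mumford}(2). Complete a nonzero map $E\to gG$ to a triangle
$$gG[-1]\to K\to E\to gG.$$
The phases of the stable factors of $K$ lie in $[\phi(G)-1,\phi(E)]$. The ends of the interval do not occur, since a factor of such a phase would split the triangle. The vectors $k_i$ of the stable factors therefore satisfy the hypothesis of Proposition \ref{lattice}. Its conclusion contradicts \eqref{half}. Hence $\dim\sB(E)\leq1$.

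\vskip.05in
\noindent{\it Case 4: $\Delta=0$.} Here $m=2n$ is even, and $nw-v$ is a positive multiple of $f$. Let $U$ be as in Lemma \ref{signs}(3). We identify $E$ and $gG$ with their images under $\Phi_U$, which are pure one-dimensional twisted sheaves on an abelian surface $Y$. The support of $G$ is a curve $C$ with $C^2=2$, and the support of $E$ has class $nC$.

Suppose first that $n\geq2$. If $nC$ is numerically the sum of nonzero effective divisors $D$ and $D'$, then $D\cdot D'\geq2$. Otherwise, the Hodge index theorem would force one of them, say $D$, to have square zero, and then $n(D\cdot C)=D\cdot D'\leq1$, which is impossible. Now a nonzero map $E\to gG$ would have nonzero kernel and image. Refining these, we would obtain a filtration of $E$ with $l\geq2$ simple pure factors. If $D_i$ are their supports, counted with multiplicity, then
$$v^2-\sum D_i^2=\sum D_i\cdot(nC-D_i)\geq2l.$$
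This contradicts Proposition \ref{mumford}(1). Hence $\sB(E)=\emptyset$.

Suppose now that $n=1$, so that $m=v^2=2$. We have
$$w-v=-(r+1,\xi,r+1)=\ell\cdot v(U),$$
where $\ell\geq1$ is the largest integer dividing both $r+1$ and $\xi$. After translating $G$, we may assume that $E$ and $G$ have the same support $C$. This curve is either smooth of genus $2$, or a union $C_1\cup C_2$ of two elliptic curves meeting at a node $o$. The Brauer class is trivial on $C$. Being simple, $E$ and $G$ are line bundles on $C$, and
$$\deg G-\deg E=\ell.$$

If $C$ is reducible, then $\deg G|_{C_i}>\deg E|_{C_i}$ for some $i$. After twisting $G$ by an element of $\Pic^0(Y)\subset T$, we find a nonzero composition
$$E\to E|_{C_i}\to G|_{C_i}(-o)\to G,$$
contrary to Lemma \ref{nofactor}. So $C$ is smooth.

If $\ell=1$, the points of $\sB(E)$ correspond to line bundles $E(y)$ with $y\in C$, and $\dim\sB(E)\leq1$. If $\ell\geq2$, every line bundle of degree $\ell$ on $C$ has a section, so $\sB(E)$ contains a coset of $\Pic^0(Y)$. This two-dimensional subgroup of $T$ fixes $U$. It has finite intersection with $X\times\{0\}$, since $c_1(U)^2=\xi^2/\ell^2\neq0$, and therefore it surjects onto $\widehat X$. Thus, for every $\alpha$ there is a point $p$ with $\Hom(E,G_{p,\alpha})\neq0$. As $H^1(E\otimes\alpha)=0$ by Lemma \ref{vanishing}, no twist of $E$ is globally generated. This is exactly the situation excluded by (iii).

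\vskip.05in
Finally, the vanishing asserted in the theorem follows from Lemma \ref{vanishing} and from stability.\qed

\subsection{Proof of Proposition \ref{onwall}}
We apply the equivalence $\Phi_{Q'_1}$, and keep the same names for the transformed objects. The summands of $Q'$ become points of an abelian surface $Y$. Since $\la s',q'\ra=1$, the summands of $S'$ become twisted line bundles shifted by one. The Brauer class is therefore trivial, and after tensoring with a line bundle we may assume that these summands are of the form $\alpha[1]$, with $\alpha\in\widehat Y$. We normalize $\sigma$ so that $F'$ has phase $1$, and let $\mathcal A$ be the heart formed by the phases in $(0,1]$.

The map $\Hom(F,gS')\to\Hom(F,gF')$ is injective, since $F$ and $Q'$ lie in $\mathcal A$. The last hypothesis thus gives
\begin{equation}\label{noh1}
\Hom(F,\alpha[1])=0\quad\text{for all }\alpha\in\widehat Y.
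\end{equation}
By Lemma \ref{rank},
\begin{equation}\label{chi}
\chi(F)=\la x,s'\ra\geq2.
\end{equation}
Together with $\la x,q'\ra>0$, this shows that $\la x,x'\ra\geq3$.

We may assume that $\Hom(F,gF')\neq0$ for some $g$. By \eqref{noh1}, $F$ then maps nontrivially to a point. Apply Proposition \ref{target}(1), at a nearby stability condition for which $F$ is stable. In view of (d), the resulting wall triangle is
$$V[1]\to F\to Q,\qquad V=\cH^{-1}(F)=\bigoplus V_i,\quad Q=\cH^0(F)=\bigoplus Q_j,$$
where the $V_i$ are vector bundles. It is an exact sequence in $\mathcal A$.

It follows that $\Hom(Q,gF')=0$ for all $g$, since a nonzero element would give a nonzero morphism from $F$ factoring through some $Q_j$. Consequently, $\Hom(V[1],gF')\neq0$ for some $g$, which means that $\Hom(V_i,\alpha)\neq0$ for some $\alpha$. By (b), $-c_1(V_i)$ is nef and $\chi(V_i)\geq0$.

Next, $\Hom(Q,\alpha[1])=0$ by \eqref{noh1}, and $\Hom(Q,\alpha)=0$ because $\alpha$ has phase $0$. Hence no twist of $Q_j$ has higher cohomology. In particular, $\chi(Q_j)\geq1$ and $c_1(Q_j)$ is nef. From
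$$1=\chi(V_i,Q_j)=\rk V_i\cdot\chi(Q_j)-c_1(V_i)\cdot c_1(Q_j)+\chi(V_i)\cdot\rk Q_j$$
we deduce that $\rk V_i=\chi(Q_j)=1$.

If $x^2=2$, then $V$ and $Q$ each have one summand, and $\chi(F)=1-\chi(V)\leq1$. This contradicts \eqref{chi}. Therefore $x'^2=2$, and the objects $gF'$ are the complexes $G_{y,\alpha}$ on $Y$. The vanishing of $\Hom(Q,gF')$ now says that every twist of $Q_j$ is generated by its unique section. All these twists are then isomorphic to the structure sheaf of the support, so the support is finite. Thus $Q$ is the structure sheaf of a finite set of distinct points.

By \eqref{noh1}, a nonzero map $F\to G_{y,\alpha}$ induces a nonzero map $Q\to\cO_y$. So $y$ belongs to this finite set. Fixing such a $y$, it remains to show that $\Hom(F,G_{y,\alpha})$ vanishes for some $\alpha$. Consider the exact sequence
$$0\to\Hom(V,\alpha^{-1})\to\Ext^2(Q,\alpha^{-1})\to\Ext^2(F,\alpha^{-1}).$$
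The map $F\to\cO_y$, unique up to scalars, lifts to $G_{y,\alpha}$ precisely when the line
$$\Ext^2(\cO_y,\alpha^{-1})\subset\Ext^2(Q,\alpha^{-1})$$
is contained in $\Hom(V,\alpha^{-1})$. Suppose that this happens for all $\alpha$. The line bundles $V_i^{-1}$ are then ample, so the spaces $\Hom(V,\alpha^{-1})$ form a vector bundle on $\widehat Y$ whose dual is ample \cite{M2}. The lines $\Ext^2(\cO_y,\alpha^{-1})$ form a numerically trivial subbundle of it. This is a contradiction.\qed

\subsection{Proof of Proposition \ref{lattice}}
Write $m=\la v,w\ra$. If $l=1$, then $k_1^2+2=v^2-2m+4\leq v^2$. Assume $l\geq2$. Since $\sum t_i=\sum s_i=1$, all these coefficients lie in $(0,1)$. Hence
$$-1\leq\la k_i,w\ra=t_im-2s_i<m.$$
The value $-1$ forces $s_i>1/2$, so it occurs for at most one index. For that index we set $y_i=k_i+w$, and for all others we set $y_i=k_i$. Then
$$y_i^2=k_i^2,\qquad 0\leq b_i:=\la y_i,w\ra<m,\qquad\sum y_i=v-\epsilon w.$$
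Here $\epsilon=0$ if the exceptional index exists, in which case its $b_i$ equals $1$, and $\epsilon=1$ otherwise. Setting $e_i=\la y_i,v-y_i\ra$, we find
\begin{equation}\label{gap}
v^2-\sum(k_i^2+2)=\epsilon m+\sum(e_i-2).
\end{equation}
The left hand side is even, so it suffices to show that \eqref{gap} is greater than $-2$.

Let $\bar v=v-\frac m2w$ and $\delta=\bar v^2>0$. We have orthogonal decompositions
$$y_i=t_i\bar v+\frac{b_i}2w+z_i,$$
where $z_i$ lies in the negative definite space $\{v,w\}^\perp$. Write $|z|^2=-z^2$ on this space, and set $\tau_i=t_i\delta$. Then
\begin{equation}\label{ei}
e_i=t_i(1-t_i)\delta+\frac{b_i(m-b_i)}2+|z_i|^2,\qquad e_i+y_i^2=\tau_i+\frac{b_im}2.
\end{equation}
In particular, each $e_i$ is a positive integer.

We examine the indices with $e_i=1$. If $b_i\neq0$, then \eqref{ei} forces $b_i=1$ and $m=2$. In this case $\tau_i=y_i^2$ and $\delta=v^2-2$, so $\tau_i$ and $\delta-\tau_i$ are positive even integers. This gives $t_i(1-t_i)\delta\geq1$, hence $e_i>1$, which is absurd. We have shown that
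\begin{equation}\label{eone}
e_i=1\ \Longrightarrow\ b_i=0\ \text{ and }\ \tau_i=y_i^2+1\geq1.
\end{equation}
If moreover $y_i^2\neq0$, then $\tau_i\geq3$ and $\tau_i(1-t_i)\leq1$, so that $t_i\geq2/3$. This can happen for at most one index. Therefore \eqref{gap} is at least $-1$, unless $e_j=1$ for some isotropic $y_j$.

In that case, set $u=y_j$. Then
$$\la u,v\ra=1,\qquad\la u,w\ra=0,\qquad t_j=|z_j|^2=1/\delta.$$
Since $\sum\la y_i,u\ra=1$, we may assume that $\la y_1,u\ra\geq1$. We have $\la y_1,u\ra=t_1+\la z_1,z_j\ra$, so the Cauchy-Schwarz inequality gives $|z_1|^2\geq\delta(1-t_1)^2$. By \eqref{ei},
$$e_1\geq\delta(1-t_1)+\frac{b_1(m-b_1)}2=\sum_{i>1}\tau_i+\frac{b_1(m-b_1)}2.$$
Hence \eqref{gap} is at least
$$-2+\epsilon m+\frac{b_1(m-b_1)}2+\sum_{i>1}(e_i+\tau_i-2).$$
By \eqref{eone}, all terms after the first are nonnegative, and their simultaneous vanishing would force $\epsilon=0$ and $b_i=0$ for all $i$. But $\epsilon=0$ means that some $b_i$ equals $1$. The inequality is therefore strict.\qed

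\section{Numerical criteria}

\subsection{Proof of Theorem \ref{numerical}}
Let $U$ be a small sheaf with vector $u$. If $\mu_H(U)>\mu_H(v)$ and $\la v,u\ra\leq0$, then Lemma \ref{rank}, applied at $\sigma_H$, shows that $\Hom(E,gU)\neq0$ for some $g$.

Conversely, assume that $\Hom(E,U)\neq0$. Then $\mu_H(U)\geq\mu_H(v)$, and $0<\phi(E)<\phi(U)<1$ at $\sigma_H$. The hypothesis on $v$ implies that $E$ has no wall triangle, so $\la v,u\ra\leq0$ by Proposition \ref{target}(1). If the slopes were equal, the Hodge index theorem would give
$$\la v,u\ra=\frac{\rk U}{2r}\,v^2-\frac{r\cdot\rk U}2\left(\frac{\xi}{r}-\frac{c_1(U)}{\rk U}\right)^2>0.$$
Hence $\mu_H(U)>\mu_H(v)$.\qed

\subsection{Proof of Theorem \ref{picone}}
Assume that $c>0$ and $\chi\geq r+2$. If $dc^2=(r+1)^2$, then $c$ divides $r+1$. Hence (iii) fails exactly in case (A). We show that (ii) fails exactly in case (B).

We measure slopes as multiples of $H$, so that $\mu(E)=c/r$, and we give points infinite slope. There are no curves of genus one on $X$. A semihomogeneous bundle $U$ satisfies $\chi(U)/\rk U=d\,\mu(U)^2$, whereas $v^2\geq0$ gives
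$$d\,\mu(E)^2\geq\chi/r>1.$$
If $U$ is small and $\Hom(E,U)\neq0$, then $\mu(U)\geq\mu(E)$, and therefore $\chi(U)=\rk U+1$. Such bundles correspond to the positive solutions of $\rho(\rho+1)=d\gamma^2$, that is, of
$$(2\rho+1)^2-4d\gamma^2=1.$$
There are none when $d$ is a square.

Otherwise, let $U_0$ be a simple bundle with the vector $u=(\rho,\gamma H,\rho+1)$ given by the smallest solution. It has the largest slope among these bundles. If $U$ has smaller slope, then $U^\vee\otimes U_0$ is continuously globally generated, so $U$ embeds in a direct sum of twists of $U_0$. Thus (ii) fails if and only if $\Hom(E,gU_0)\neq0$ for some $g$. On the other hand, (B) reads
$$\mu(E)\leq\mu(U_0),\qquad\la v,u\ra\leq1.$$

When $v^2=0$, both conditions reduce to $\mu(E)\leq\mu(U_0)$. Let $v^2>0$. If (B) holds, then $0<\phi(E)<\phi(U_0)<1$ at $\sigma_H$, and Lemma \ref{rank} provides a nonzero map $E\to gU_0$.

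Conversely, suppose that such a map exists. Then $\mu(E)\leq\mu(U_0)$. Assume for a contradiction that $\la v,u\ra\geq2$, and take the wall triangle $S\to E\to Q$ of Proposition \ref{target}(1). Each $Q_j$ receives a nonzero map from $E$, and maps nontrivially to some $gU_0$. It is therefore a bundle, with
$$\mu(E)\leq\mu(Q_j)\leq\mu(U_0).$$
In Picard rank one, $\chi(U,U')\geq0$ for any two semihomogeneous sheaves. Since $\chi(S_i,U_0)<0$, we must have $S_i=W_i[-1]$ for a sheaf $W_i$. Then $\Ext^\bullet(W_i,U_0)$ is concentrated in degree $2$, so $\mu(W_i)>\mu(U_0)$. Moreover $\chi(Q_j,W_i)=1$.

If $\mu(Q_j)=\mu(U_0)$, then $q=u$ and $n_S=\la v,u\ra\geq2$. Hence $n_Q=1$, and
$$\chi-r=1-n_S\left(\chi(W_i)-\rk W_i\right)<0,$$
contrary to assumption.

If $\mu(Q_j)<\mu(U_0)$, the four isotropic vectors
$$u_1=(\rho+1,\gamma H,\rho),\qquad u_2=q,\qquad u_3=u,\qquad u_4=v(W_i)$$
have strictly increasing slopes. Write $u_i=(a_i^2,\,a_ib_iH/\sqrt d,\,b_i^2)$ with real $a_i,b_i\geq0$. For $i<j$, we have
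$$p_{ij}:=a_ib_j-a_jb_i=\sqrt{-\la u_i,u_j\ra}\geq1,$$
and $p_{13}=p_{24}=1$. This is incompatible with the Pl\"ucker relation
$$p_{13}\,p_{24}=p_{12}\,p_{34}+p_{14}\,p_{23}.$$
The theorem is proved.\qed

\end{document}
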